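\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\G}{\mathcal G}
\newcommand{\ee}{\varepsilon}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the continuum limit for SIR on graphs]
{On the continuum limit of the SIR model on graphs:\\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayuso de Dios, Dovetta and Spinolo proved that solutions of the SIR system on
graphs converge weakly$^*$ to the solution of a nonlocal system when the graphs
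converge in cut norm and obey a uniform $L^2$ bound or a uniform degree bound.
We give a short proof, based on the strong convergence of the cumulative force
of infection. The two bounds are needed only for uniqueness of the limit, and
they are treated together. The deterministic and random approximation theorems
of the same authors follow as consequences.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the spread of an infection on a weighted graph with a large
number $n$ of vertices. Each vertex carries a population, divided as in the
model of Kermack and McKendrick \cite{KM} into susceptible, infected and
recovered fractions, and the edges measure the contacts between populations.
Ayuso de Dios, Dovetta and Spinolo \cite{ADS} identified the limit as
$n\to+\infty$ by means of the theory of graphons \cite{Lov}. Our purpose is to
give a simpler proof of their convergence theorem.

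Fix $T>0$ and let $\G_n$ be a graph with time-dependent weights
$A^n_{jk}\in L^1(0,T)$, $A^n_{jk}\ge0$. The model reads
\begin{equation}\label{e:graph}
\begin{cases}
\dfrac{ds^n_j}{dt}=-s^n_jF^n_j,\qquad
\dfrac{di^n_j}{dt}=s^n_jF^n_j-\gamma^n_ji^n_j,\qquad
\dfrac{dr^n_j}{dt}=\gamma^n_ji^n_j,\\[3mm]
F^n_j:=\displaystyle\frac1n\sum_{k=1}^nA^n_{jk}\,\beta^n_k\,i^n_k,
\end{cases}
\qquad j=1,\dots,n.
\end{equation}
Throughout the paper, infection and recovery rates are measurable functions with
values in $[0,M]$, for a fixed $M>0$, and initial data take values in the
simplex
\[
\Delta:=\{(a,b,c)\in[0,1]^3:\ a+b+c=1\}.
\]

Set $I:=\,]0,1[$, $Q:=\,]0,T[\,\times I$ and $I^n_j:=\,](j-1)/n,j/n[$. We
identify a vector $(u^n_j)_j$ with the function $u^n$ equal to $u^n_j$ on
$I^n_j$, and the graph $\G_n$ with the function $W_n$ equal to $A^n_{jk}(t)$ on
$I^n_j\times I^n_k$. A \emph{kernel} is an element $W$ of $L^1(Q\times I)$. It
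is a (time-dependent) \emph{graphon} if $W(t,x,y)=W(t,y,x)$, so that undirected
graphs give graphons. A kernel acts on $f\in L^\infty(I)$ by
$[W(t)f](x):=\int_IW(t,x,y)f(y)\,dy$. The continuum counterpart of
\eqref{e:graph} is
\begin{equation}\label{e:limit}
\begin{cases}
\partial_ts=-sF,\qquad \partial_ti=sF-\gamma i,\qquad \partial_tr=\gamma i,
\qquad F(t):=W(t)[\beta(t)i(t)],\\
(s,i,r)(0,\cdot)=(s_0,i_0,r_0).
\end{cases}
\end{equation}

\begin{definition}\label{d:sol}
A triple $(s,i,r)\in L^\infty(Q)^3$ is a \emph{distributional solution} of
\eqref{e:limit} if each of the pairs $(u,g)=(s,-sF)$, $(i,sF-\gamma i)$,
$(r,\gamma i)$ satisfies
\begin{equation}\label{e:weak}
\int_Q(u\,\partial_t\varphi+g\,\varphi)\,dx\,dt+\int_Iu_0\,\varphi(0,\cdot)\,dx=0
\quad\text{for every }\varphi\in C^\infty_c([0,T[\,\times[0,1]).
\end{equation}
It is \emph{admissible} if it takes values in $\Delta$ a.e.\ on $Q$.
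\end{definition}

This is the notion of solution of \cite{ADS}, with the sign of the initial term
fixed by integration by parts. For uniqueness we use a single condition on the
kernel: there is $\kappa\in L^1(0,T)$ such that
\begin{equation}\label{H}\tag{H}
\|W(t)f\|_{L^2(I)}\le\kappa(t)\|f\|_{L^2(I)}
\quad\text{for a.e.\ $t$ and every $f\in L^\infty(I)$.}
\end{equation}
It holds for every $W\in L^2(Q\times I)$, and for every nonnegative graphon
whose degrees $\int_IW(t,x,y)\,dy$ are essentially bounded (see
\S\ref{ss:limitcond}). These are the two classes considered in \cite{ADS}.

\begin{proposition}\label{p:wp}
For every kernel $W\ge0$, problem \eqref{e:limit} has an admissible solution.
If $W$ satisfies \eqref{H}, it has only one.
\end{proposition}

The cut norm of $U\in L^1(I^2)$ is
$\|U\|_\Box:=\sup_{E,E'}\big|\int_{E\times E'}U\big|$, where $E,E'$ range over
the measurable subsets of $I$. Here is the main result.

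\begin{theorem}\label{t:main}
Let $(s^n,i^n,r^n)$ be the solution of \eqref{e:graph} with initial datum
$(s^n_0,i^n_0,r^n_0)$. Assume that $\beta^n\to\beta$ and $\gamma^n\to\gamma$ in
$L^1(Q)$ and that, for some kernel $W$,
\begin{equation}\label{e:cut}
\ee_n:=\int_0^T\|W_n(t)-W(t)\|_\Box\,dt\to0 .
\end{equation}
\begin{itemize}
\item[(i)] Up to subsequences,
\begin{equation}\label{e:conv}
(s^n_0,i^n_0,r^n_0)\weaks(s_0,i_0,r_0)\ \text{ in }L^\infty(I)^3,\qquad
(s^n,i^n,r^n)\weaks(s,i,r)\ \text{ in }L^\infty(Q)^3 .
\end{equation}
For every such subsequence, $(s_0,i_0,r_0)$ takes values in $\Delta$ and
$(s,i,r)$ is an admissible solution of \eqref{e:limit}.
\item[(ii)] If $W$ satisfies \eqref{H}, then $(s,i,r)$ is the only admissible
solution with this datum, and the whole sequence converges whenever the initial
data converge weakly$^*$.
\item[(iii)] $W$ satisfies \eqref{H} in each of the following cases.

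\noindent$\bullet$ {\sc Case 1:} $\|W_n\|_{L^2(Q\times I)}\le K$ for some $K$
and every $n$.

\noindent$\bullet$ {\sc Case 2:} the graphs are undirected and
$\int_IW_n(t,x,y)\,dy\le K$ a.e.\ on $Q$, for some $K$ and every $n$.
\end{itemize}
\end{theorem}

Some comments are due. First, in {\sc Cases} 1 and 2 this is
\cite[Theorem 1.3]{ADS} (we follow the numbering of the arXiv version). Part
(i) holds in neither case only as a technical convenience: it requires no
uniform bound at all, and no symmetry. Some restriction on $W$ is however
necessary for uniqueness, see Remark~\ref{r:nonuniq}.

Second, the difficulty of the theorem is that the initial data may oscillate, so
that only weak convergence is available in the quadratic term. The proof in
\cite{ADS} identifies the weak limit of $s^n(t,x)\,i^n(t,y)$. To do so it
estimates time derivatives, selects time-continuous representatives, extracts a
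diagonal subsequence at rational times and extends the convergence to the other
times, in a different topology for each case. We need none of these steps. The
first equation can be integrated as $s^n=s^n_0e^{-\Phi^n}$, where
$\Phi^n=\int_0^tF^n$ is the \emph{cumulative force of infection}. Up to an
error controlled by $\ee_n$, the number $\Phi^n(t,x)$ is the integral of
$\beta^ni^n$ over $Q$ against a fixed summable function. Weak$^*$ convergence of
$i^n$ therefore gives \emph{strong} convergence of $\Phi^n$, and this is all
that is needed.

We now turn to the approximation of a given problem \eqref{e:limit} by problems
on graphs. Let $P_n$ denote averaging over the intervals $I^n_j$, or over the
squares $I^n_j\times I^n_k$, at each fixed time. In both results below we take
\begin{equation}\label{e:data}
\beta^n=P_n\beta,\qquad\gamma^n=P_n\gamma,\qquad
(s^n_0,i^n_0,r^n_0)=(P_ns_0,P_ni_0,P_nr_0),
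\end{equation}
and $(s,i,r)$ is the solution given by Proposition~\ref{p:wp}.

\begin{theorem}\label{t:det}
Let $W\ge0$ be a kernel satisfying \eqref{H} and let $W_n=P_nW$. Then
\begin{equation}\label{e:strong}
\lim_{n\to+\infty}\ \esssup_{t\in[0,T]}
\big\|(s^n,i^n,r^n)(t)-(s,i,r)(t)\big\|_{L^p(I)}=0
\quad\text{for every }1\le p<\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:ran}
Let $W\ge0$ be a time-independent graphon satisfying \eqref{H} and let
$0<\alpha<1$. Let $A^n_{jk}\in\{0,n^\alpha\}$ be random weights with
\[
\mathbb P(A^n_{jk}=n^\alpha)=n^2\int_{I^n_j\times I^n_k}\min\{1,n^{-\alpha}W\}.
\]
Assume that, for each $n$, they are either all independent, or symmetric and
independent for $j\le k$. Then \eqref{e:strong} holds almost surely.
\end{theorem}

These statements contain \cite[Theorems 1.4 and 1.5]{ADS}. For $W\in L^2$, the
second one removes the restriction $\alpha<1/2$ imposed there.

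We end with a word on earlier work. The cumulative force of infection and the
formula $s=s_0e^{-\Phi}$ are classical. They go back to \cite{KM}, and for
heterogeneous populations they are the starting point of Thieme \cite{Thi} and
Diekmann \cite{Die}; see also Inaba \cite[\S3]{Ina}, who combines them with a
compactness argument to construct solutions. Our contribution is to use them to
pass to the limit under \eqref{e:cut} with weakly convergent data. From
\cite{ADS} we keep the weak$^*$ compactness framework, the use of
\eqref{e:dual} to replace $W_n$ by $W$, and the derivation of existence from
convergence. For the SIS model, Keliger and Horv\'ath
\cite[Lemma 4.2, Remark 4.3]{KH} have a short Gr\"onwall proof of continuity in
the cut norm, but it concerns uniformly bounded graphons and strongly convergent
data. The continuum limit of an SEIR model is studied by Naldi and Patan\`e
\cite{NP}. The sampling scheme of Theorem~\ref{t:ran} is a rescaling of that of
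Medvedev \cite{Med}, and the concentration argument we apply to it is standard,
see for instance \cite[Lemma A.3]{Cop}.

\subsection*{Paper outline}
Three elementary lemmas are proved in \S\ref{s:prel}. Theorem~\ref{t:main} and
Proposition~\ref{p:wp} are proved in \S\ref{s:conv}. Theorems~\ref{t:det} and
\ref{t:ran} are deduced in \S\ref{s:det} and \S\ref{s:ran}, which play no role
in the proof of the main result. Appendix~\ref{s:cut} recalls two standard
properties of the cut norm.

\subsection*{Norms notation}
From now on $\|\cdot\|_p$ is the norm of $L^p(I)$. For all other norms the
domain is displayed.

\section{Preliminary results}\label{s:prel}

\subsection{The system on a finite graph}

\begin{lemma}\label{l:ode}
System \eqref{e:graph} has a unique absolutely continuous solution on $[0,T]$
with the given initial datum, and this solution takes values in $\Delta$.
\end{lemma}

\begin{proof}
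We drop the index $n$. The vector field is polynomial with coefficients in
$L^1(0,T)$. By Carath\'eodory's theorem there is a unique maximal solution, and
it is defined on $[0,T]$ if it is bounded. It thus suffices to show that it
stays in $\Delta$. We have $s_j=s_j(0)\exp(-\int_0^tF_j)\ge0$. The vector
$z=e^{Mt}(i_j)_j$ solves the linear system $z'=B(t)z$, where
\[
B_{jk}=\tfrac1n\,s_jA_{jk}\beta_k+(M-\gamma_j)\delta_{jk}\ge0 .
\]
The Picard iterates of this system are nonnegative, hence so is $z$. It follows
that $r_j$ is nondecreasing. Finally, $s_j+i_j+r_j$ is constant.
\end{proof}

In particular, $(s^n,i^n,r^n)$ is an admissible solution of \eqref{e:limit} with
kernel $W_n$ and rates $\beta^n,\gamma^n$.

\subsection{An integrated form of the equations}

\begin{lemma}\label{l:int}
Let $W$ be a kernel. A measurable map $(s,i,r):Q\to\Delta$ is a distributional
solution of \eqref{e:limit} if and only if, a.e.\ on $Q$,
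\begin{equation}\label{e:int}
s=s_0e^{-\Phi},\qquad r=r_0+\int_0^t\gamma i\,d\tau,\qquad\text{where}\quad
\Phi(t):=\int_0^tW(\tau)[\beta(\tau)i(\tau)]\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Since $s+i+r=s_0+i_0+r_0=1$, the equation for $i$ follows from the other two.
For $u,g\in L^1(Q)$, condition \eqref{e:weak} is equivalent to
$u=u_0+\int_0^tg\,d\tau$ a.e. Indeed, it says that the difference of the two
sides is orthogonal to every $\partial_t\varphi$, and these derivatives include
all of $C^\infty_c(Q)$. This settles the equation for $r$, and turns the one for
$s$ into $s=s_0-\int_0^tsF\,d\tau$. As $F\in L^1(Q)$, for a.e.\ $x$ this is a
scalar linear equation with summable coefficient, and its only solution is
$s_0e^{-\Phi}$.
\end{proof}

\subsection{Conditions inherited by the limit kernel}\label{ss:limitcond}
We use the standard inequality (see Appendix~\ref{s:cut})
\begin{equation}\label{e:dual}
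\|Uf\|_1\le4\|U\|_\Box\|f\|_\infty,\qquad U\in L^1(I^2),\ f\in L^\infty(I).
\end{equation}
By Cauchy--Schwarz, a kernel $W\in L^2(Q\times I)$ satisfies \eqref{H} with
$\kappa(t)=\|W(t)\|_{L^2(I^2)}$. A nonnegative graphon with degrees at most $K$
satisfies it with $\kappa=K$: integrate in $x$ the Cauchy--Schwarz bound
$|W(t)f|^2\le K\,W(t)[f^2]$ and use symmetry (this is Schur's test).

\begin{lemma}\label{l:limit}
Assume \eqref{e:cut}. Then $W\ge0$, and in {\sc Cases} 1 and 2 the kernel $W$
satisfies \eqref{H}.
\end{lemma}

\begin{proof}
Along a subsequence, $\|W_n(t)-W(t)\|_\Box\to0$ for a.e.\ $t$. For such $t$ the
integral of $W(t)$ over every rectangle is nonnegative, so $W(t)\ge0$ a.e. In
both cases $W_n$ satisfies \eqref{H} with some $\kappa_n\ge0$ which is bounded
in $L^1(0,T)$, and $\kappa:=\liminf_n\kappa_n$ is summable by Fatou's lemma. By
\eqref{e:dual}, $W_n(t)f\to W(t)f$ in $L^1(I)$ for every bounded $f$. Fatou's
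lemma again gives
$\|W(t)f\|_2\le\liminf_n\|W_n(t)f\|_2\le\kappa(t)\|f\|_2$.
\end{proof}

\section{Convergence of the SIR model on graphs}\label{s:conv}

\subsection{Uniqueness in Proposition~\ref{p:wp}}\label{ss:uni}
Let $(s,i,r)$ and $(\tilde s,\tilde i,\tilde r)$ be admissible solutions with
the same datum. Since $\Phi,\tilde\Phi\ge0$, Lemma~\ref{l:int} yields
\[
|i-\tilde i|\le|s-\tilde s|+|r-\tilde r|
\le|\Phi-\tilde\Phi|+M\int_0^t|i-\tilde i|\,d\tau .
\]
By Minkowski's inequality and \eqref{H}, the bounded function
$d(t):=\|i(t)-\tilde i(t)\|_2$ satisfies $d(t)\le M\int_0^t(\kappa+1)\,d\;d\tau$
for a.e.\ $t$. Gr\"onwall's lemma gives $i=\tilde i$, and then $s=\tilde s$ and
$r=\tilde r$ by \eqref{e:int}. \qed

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}
By Lemma~\ref{l:ode} and the Banach--Alaoglu theorem, \eqref{e:conv} holds along
a subsequence. Fix any such subsequence. The linear constraints defining
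$\Delta$ survive weak$^*$ limits, so both limits take values in $\Delta$. By
Lemma~\ref{l:int},
\begin{equation}\label{e:intn}
s^n=s^n_0e^{-\Phi^n},\qquad r^n=r^n_0+\int_0^t\gamma^ni^n\,d\tau,\qquad
\Phi^n(t):=\int_0^tW_n(\tau)[\beta^n(\tau)i^n(\tau)]\,d\tau,
\end{equation}
and to prove (i) we only have to pass to the limit in these identities. We use
the product rule
\begin{equation}\label{e:prod}
|a_n|\le C,\quad a_n\to a\ \text{in }L^1(Q),\quad b_n\weaks b\ \text{in }L^\infty(Q)
\quad\Longrightarrow\quad a_nb_n\weaks ab ,
\end{equation}
which holds because $(a_n-a)b_n$ is bounded and tends to $0$ in $L^1(Q)$. It
gives at once $\beta^ni^n\weaks\beta i$ and $\gamma^ni^n\weaks\gamma i$.

\smallskip
{\sc Step 1:} we show that $\Phi^n\to\Phi$ in $L^1(Q)$, with $\Phi$ as in
\eqref{e:int}. Replacing $W_n$ by $W$ and using \eqref{e:dual}, we get for every
$t$
\begin{equation}\label{e:key}
\|\Phi^n(t)-\Phi(t)\|_1\le4M\ee_n+\|R_n(t)\|_1,
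\end{equation}
where
\[
R_n(t,x):=\int_0^t\!\!\int_IW(\tau,x,y)\,[\beta^ni^n-\beta i](\tau,y)\,dy\,d\tau .
\]
For a.e.\ $x$ the function $W(\cdot,x,\cdot)$ belongs to $L^1(Q)$. For such $x$
and every $t$, we have $R_n(t,x)\to0$ by the very definition of weak$^*$
convergence. Moreover $|R_n(t,x)|\le M\|W(\cdot,x,\cdot)\|_{L^1(Q)}$, and the
right-hand side is summable in $x$. By dominated convergence, $R_n\to0$ in
$L^1(Q)$.

\smallskip
{\sc Step 2:} since $\Phi^n,\Phi\ge0$, {\sc Step 1} implies that
$e^{-\Phi^n}\to e^{-\Phi}$ boundedly and in $L^1(Q)$. Hence
$s^n_0e^{-\Phi^n}\weaks s_0e^{-\Phi}$ by \eqref{e:prod}. By Fubini's theorem,
$\int_0^t\gamma^ni^n\,d\tau\weaks\int_0^t\gamma i\,d\tau$. Thus \eqref{e:intn}
becomes \eqref{e:int} in the limit, and Lemma~\ref{l:int} proves (i).

\smallskip
Part (ii) follows from \S\ref{ss:uni}, because $W\ge0$ by Lemma~\ref{l:limit}.
In particular, if the data converge, then all weak$^*$ limit points of the
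solutions coincide. Part (iii) is contained in Lemma~\ref{l:limit}. \qed

\subsection{Existence in Proposition~\ref{p:wp}}\label{ss:ex}
The operators $P_n$ are $L^1$ contractions and $P_nu\to u$ uniformly if $u$ is
uniformly continuous. Hence $P_nu\to u$ in $L^1$ for every summable $u$. For
time-dependent functions the same is true, by dominated convergence in $t$.
Averaging also preserves nonnegativity and the constraints on rates and data.
Since $\|\cdot\|_\Box\le\|\cdot\|_{L^1(I^2)}$, the choices $W_n=P_nW$ and
\eqref{e:data} satisfy the assumptions of Theorem~\ref{t:main}, and part (i)
provides an admissible solution. \qed

\begin{remark}\label{r:nonuniq}
Uniqueness may fail for a summable graphon. Take $W=(xy)^{-\mu}$ with
$1/2<\mu<1$, $\beta=1$, $\gamma=0$ and $(s_0,i_0,r_0)=(1,0,0)$. By
Lemma~\ref{l:int}, the triple $s=\exp(-\theta(t)x^{-\mu})$, $i=1-s$, $r=0$ is an
admissible solution whenever $\theta\ge0$ solves
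\[
\theta'=g(\theta):=\int_0^1y^{-\mu}\big(1-e^{-\theta y^{-\mu}}\big)\,dy,
\qquad\theta(0)=0 .
\]
The function $g$ is bounded and continuous. Restricting the integral to
$y<\theta^{1/\mu}$ shows that $g(\theta)\ge c\,\theta^{(1-\mu)/\mu}$ on $[0,1]$
for some $c>0$. The exponent is less than $1$, so $1/g$ is summable near $0$,
and besides $\theta\equiv0$ there is a solution that is positive for $t>0$.
\end{remark}

\section{Deterministic approximation}\label{s:det}
The weak convergence of Theorem~\ref{t:main} improves when the data converge
strongly.

\begin{lemma}\label{l:strong}
In the setting of Theorem~\ref{t:main}, assume that $W$ satisfies \eqref{H} and
that the initial data converge in $L^1(I)$. Then \eqref{e:strong} holds.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:main}(ii), the argument of \S\ref{ss:main} applies to the
whole sequence. The domination in {\sc Step 1} also gives $\|R_n(t)\|_1\to0$ for
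each fixed $t$. The convergence is uniform in $t$ by equicontinuity, since
\[
\|R_n(t')-R_n(t)\|_1\le M\int_t^{t'}\|W(\tau)\|_{L^1(I^2)}\,d\tau
\qquad\text{for }t<t'.
\]
Hence, by \eqref{e:key},
\[
\delta_n:=\|s^n_0-s_0\|_1+\|r^n_0-r_0\|_1+\|\gamma^n-\gamma\|_{L^1(Q)}
+\sup_t\|\Phi^n(t)-\Phi(t)\|_1\to0 .
\]
Set $e_n(t):=\|s^n(t)-s(t)\|_1+\|r^n(t)-r(t)\|_1$, so that
$\|i^n(t)-i(t)\|_1\le e_n(t)$. Subtracting \eqref{e:int} from \eqref{e:intn}
gives $e_n(t)\le\delta_n+M\int_0^te_n\,d\tau$, whence
$e_n\le\delta_ne^{MT}$ a.e. This is \eqref{e:strong} for $p=1$. The other
exponents follow because all components lie in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
The assumptions of Lemma~\ref{l:strong} were verified in \S\ref{ss:ex}.
\end{proof}

\section{Random approximation}\label{s:ran}
We need Bernstein's inequality (see \cite[\S2.8]{BLM}): if $X_1,\dots,X_m$ are
independent and centred, $|X_\ell|\le b$ and $\sum_\ell\mathbb EX_\ell^2\le v$,
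then
\[
\mathbb P\Big(\Big|\sum_\ell X_\ell\Big|\ge\lambda\Big)
\le2\exp\Big(-\frac{\lambda^2}{2v+2b\lambda/3}\Big)\qquad\text{for every }\lambda>0 .
\]

\begin{proof}[Proof of Theorem~\ref{t:ran}]
Lemma~\ref{l:strong} requires no uniform bound on $W_n$. It is therefore enough
to show that $\|W_n-W\|_\Box\to0$ almost surely. The mean
$\overline W_n:=\mathbb EW_n=P_n\min\{W,n^\alpha\}$ satisfies
\[
\|\overline W_n-W\|_{L^1(I^2)}
\le\|(W-n^\alpha)_+\|_{L^1(I^2)}+\|P_nW-W\|_{L^1(I^2)}\to0 .
\]
For the fluctuation, Appendix~\ref{s:cut} gives
\[
\|W_n-\overline W_n\|_\Box=\frac1{n^2}\max_{J,J'\subseteq\{1,\dots,n\}}
\Big|\sum_{j\in J,\,k\in J'}\big(A^n_{jk}-\mathbb EA^n_{jk}\big)\Big| .
\]
For fixed $J,J'$, each independent weight occurs at most twice in the sum. Since
$\mathbb E(A^n_{jk})^2=n^\alpha\,\mathbb EA^n_{jk}$, Bernstein's inequality
applies with $b=2n^\alpha$ and $v=4n^{2+\alpha}\|W\|_{L^1(I^2)}$. Taking
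$\lambda=\ee n^2$ and summing over the $4^n$ pairs $(J,J')$, we obtain for every
$\ee>0$
\[
\mathbb P\big(\|W_n-\overline W_n\|_\Box\ge\ee\big)
\le2\cdot4^n\exp\Big(-\frac{\ee^2\,n^{2-\alpha}}{8\|W\|_{L^1(I^2)}+4\ee/3}\Big).
\]
The right-hand side is summable in $n$ because $\alpha<1$, and the
Borel--Cantelli lemma completes the proof.
\end{proof}

\appendix
\section{Two properties of the cut norm}\label{s:cut}
Both facts below are well known, see \cite{Jan,Lov}.

Let $U\in L^1(I^2)$ and $0\le f,g\le1$. Writing
$f=\int_0^1\mathbf 1_{\{f>a\}}\,da$, and likewise for $g$, we see that
$|\int_Ig\,Uf|\le\|U\|_\Box$. If only $|f|,|g|\le1$, splitting into positive and
negative parts gives $|\int_Ig\,Uf|\le4\|U\|_\Box$. The choice
$g=\operatorname{sign}(Uf)$ proves \eqref{e:dual}.

If $U$ is constant on each square $I^n_j\times I^n_k$, then
$\int_{E\times E'}U$ is bilinear in the vectors $(|E\cap I^n_j|)_j$ and
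$(|E'\cap I^n_k|)_k$ of $[0,1/n]^n$. Its modulus is therefore maximal at a pair
of vertices of this cube, that is, when $E$ and $E'$ are unions of intervals
$I^n_j$.

\end{document}
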